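\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand\binstretch{{\sc Online Bin Stretching}\xspace}
\newcommand\calA{{\mathcal A}}
\newcommand\calH{{\mathcal H}}
\newcommand\calO{{\mathcal O}}
\newcommand\heading[1]{\medskip\noindent{\bf #1}}
\newcommand\algobox[1]{\begin{center}
\fbox{\parbox[c]{0.95\textwidth}{#1}}
\end{center}}

\begin{document}

\title{A One-Phase Algorithm for Bin Stretching with Stretching Factor
$\mathbf{1.5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \binstretch, items that are promised to fit into $m$ unit bins must
be packed online into $m$ bins whose capacity is enlarged as little as
possible. B\"ohm, Sgall, van Stee and Vesel\'y proved that capacity
$1.5$ suffices for every $m$.

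We give a short, self-contained proof of their theorem. Our algorithm
has three rules and no phases: it reserves every fourth bin in advance
and fills the row of bins from both ends.
\end{abstract}

\section{Introduction}

\binstretch is a packing problem with a promise. An algorithm is told
that the whole input fits into $m$ bins of capacity $1$. It then sees
the items one at a time, and must assign each to one of $m$ bins before
it sees the next. To make this possible, its own bins are stretched to
a capacity $R\geq1$, and we ask how small $R$ can be. In the language of
scheduling, this is online makespan minimization on identical machines
when the optimal makespan is known.

\heading{History.}
The problem is due to Azar and Regev~\cite{AR}, who achieved $R=1.625$
and showed that $R\geq4/3$ is necessary for every $m\geq2$; the case of
two bins had been settled in~\cite{KKST}. The upper bound was lowered to
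$11/7$ by Kellerer and Kotov~\cite{KK}, to $26/17$ by Gabay, Kotov and
Brauner~\cite{GKB}, and to $3/2$ by B\"ohm, Sgall, van Stee and
Vesel\'y~\cite{BSSV}. These three algorithms work in two phases, and
change their behavior when the numbers of partly filled bins and of
empty bins reach a prescribed ratio.

Factors below $3/2$ are known for a few small values of $m$, see
e.g.~\cite{three,Lies}. For large $m$, B\"ohm, Lieskovsk\'y, Schmitt,
Sgall and van Stee~\cite{BLSSS} went below $3/2$ with a much more
involved algorithm, reaching $139/93$ for $m\geq60000$. To our
knowledge, $3/2$ remains the best bound valid for all $m$, and no proof
of it simpler than that of~\cite{BSSV} has appeared.

\heading{Our contributions.}
We prove the bound $3/2$ for all $m$ with a simpler algorithm and a much
shorter analysis. The first phase of~\cite{BSSV} maintains seven types
of bins and hands over to one of two different second phases. It may
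leave behind three special bins, which account for much of the case
analysis there. Our main observation is that the arrangement of bins
which the first phase builds can be fixed before any item arrives. A
single run of First Fit can then serve the entire input. This removes
the stopping rule, the separate phases and the dedicated bins for
medium and large items. The remaining irregularities have total weight
less than $4$, and the final calculation has two cases.

We use no result of~\cite{BSSV}, but we do use many of its ideas: the
size thresholds, the blocks of three partly filled bins and one empty
bin, packing huge items from the opposite end of the list, and placing
the rejected item in the last bin reached by First Fit. Our weight and
value are small modifications of the two functions introduced there,
and Lemmata~\ref{l:short} and~\ref{l:capped} have close counterparts in
that paper. The idea of keeping some bins low and others empty is
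older~\cite{KK,GKB}, and Lemma~\ref{l:base}(ii) is a standard argument
about First Fit.

\heading{Related work.}
For several small values of $m$, computer search has produced lower
bounds above $4/3$; see~\cite{LRCB} and the references there. If only
the total size of the items is known in advance, the optimal competitive
ratio for large $m$ is approximately $1.585$~\cite{AH,KKG}. Accordingly,
our proof also uses bounds on how many large items can share a bin.

\subsection{Definitions and notation}

\noindent
{\bf Input:} a positive integer $m$, followed by a sequence of items $i$
with sizes $s(i)\in[0,1]$.

\noindent
{\bf Guarantee:} the items can be divided into $m$ sets of total size at
most $1$ each. We fix such a division and call its sets the
\emph{optimal bins}.

\noindent
{\bf Goal:} assign every item, on arrival and permanently, to one of $m$
bins, so that no bin receives total size more than the
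\emph{stretching factor} $R$.

\smallskip
Items of size $0$ can go anywhere, and we ignore them. A function on
items, such as $s$, is extended by summation to bins, and a function on
bins to sets of bins. The bins of the algorithm are numbered
$1,\dots,m$; the words \emph{above}, \emph{below}, \emph{highest} and
\emph{lowest} always refer to these numbers.

\section{Algorithm}

We multiply all sizes by $12$. The optimal bins then hold at most $12$,
and ours may hold $18$.

Here is the idea. A bin of size at most $6$ can still take any item, so
we store items of size at most $3$ in piles of size at most $6$, called
bases. A typical base is larger than $4$. We build the bases upwards
from bin~$1$, leaving out every fourth bin. Items larger than $9$ are
also placed upwards from bin~$1$, one per bin; four consecutive bins of
this kind hold at least $3\cdot13+9=4\cdot12$. Everything else is packed
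by First Fit downwards from bin~$m$. First Fit may leave a bin with size
at most $12$. In that case all the items that it sends further are
larger than $6$, and each bin without a base collects two of them. This
makes up for the three bins above it.

\begin{theorem}[\cite{BSSV}]\label{thm:main}
For every $m$, \binstretch can be solved with stretching factor $1.5$.
\end{theorem}

An item is \emph{tiny} if its size is at most $3$, \emph{big} if its
size is more than $6$, and \emph{huge} if its size is more than $9$. In
particular, huge items are big. We define the \emph{count} $k(i)$ and
the \emph{value} $v(i)$ by the following table.
\[
\begin{array}{c|cccc}
s(i)&\ (0,3]\ &\ (3,6]\ &\ (6,9]\ &\ (9,12]\ \\ \hline
k(i)&0&0&1&1\\
v(i)&0&1&2&3
\end{array}
\]

\begin{lemma}\label{l:opt}
The input has total size at most $12m$, total count at most $m$, and
total value at most $3m$.
\end{lemma}
\begin{proof}
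An optimal bin has size at most $12$, so it holds at most one big item.
Since $v(i)<s(i)/3$, its value is an integer smaller than $4$.
\qed
\end{proof}

A bin is \emph{reserved} if its number is divisible by $4$.
Independently of this, each bin is at any moment \emph{free},
\emph{capped} or \emph{open}. The \emph{base} of a bin is the set of
items that it has received by rule~(1) below; thus a reserved bin has an
empty base. The items packed by rule~(3) are \emph{stream items}.

\algobox{{\bf One-phase algorithm:}

At the start, bin $m$ is open and all other bins are free. Each item $i$
is packed by the first of these rules that finds a bin for it. If none
does, the algorithm fails.
\smallskip
\begin{compactenum}[(1)]
\item For tiny $i$: scan upwards through the bins that are neither
reserved nor open, and add $i$ to the first base whose size stays at
most $6$.
\item For huge $i$: use the lowest free bin, which becomes capped.
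\item For any $i$: use the highest bin $B$ that is not capped and has
$s(B)+s(i)\leq18$. If $B$ is free, it becomes open.
\end{compactenum}}

A free bin contains only its base, so every item fits into it. Hence the
only free bin that rule~(3) can open is the highest one. It follows that
the capped bins always form an initial segment, the open bins form a
final segment, and the free bins lie between them. A capped bin consists
of a base and one huge item, and an open bin grows only by rule~(3).
Thus no bin ever exceeds $18$, and it remains to show that the algorithm
does not fail.

Assume that it fails on an item $f$, and stop the input there. No bin is
free at this point. Let $\calH$ be the set of capped bins, $h=|\calH|$,
let $F$ be the lowest open bin, and let $\calO$ be the set of the other
open bins. The set $\calA$ of all bins is then divided as follows:
\[
\underbrace{1,\ \dots,\ h}_{\calH},\qquad
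\underbrace{h+1}_{F},\qquad
\underbrace{h+2,\ \dots,\ m}_{\calO}\,.
\]
As $f$ does not fit into $F$, this bin has size more than $6$ and so
contains a stream item. For the analysis we add $f$ to $F$ as one more
stream item. Now $s(F)>18$, the bin $F$ has at least two stream items,
and by rule~(3)
\begin{equation}\label{eq:ff}
s(B)+s(i)>18\quad\mbox{for every stream item $i$ in a bin below $B$.}
\end{equation}

\heading{The bases.}
A tiny item \emph{skips} a bin if rule~(1) scans that bin and finds no
room for the item in its base. We call a bin \emph{regular} if some tiny
item, possibly $f$, has skipped it.

\begin{lemma}\label{l:base}
\begin{compactenum}[\rm(i)]
\item Every bin below a bin with a non-empty base is reserved or
regular.
\item All regular bins have bases larger than $3$, and all but at most
one have bases larger than $4$.
\end{compactenum}
\end{lemma}
\begin{proof}
When an item joins the base of a bin $B$, no bin below $B$ is open. So
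the item skips all unreserved bins below $B$, which proves~(i).

A base with no room for a tiny item is larger than $3$, and therefore
has at least two items. If a regular bin $R$ has a base of size at most
$4$, then every base item above $R$ has skipped $R$ and is larger than
$2$. So all regular bins above $R$ have bases larger than $4$.
\qed
\end{proof}

If some regular bin has a base smaller than $4$, we fill this base up to
$4$ with a tiny dummy item, whose size is less than $1$. This preserves
(\ref{eq:ff}) and Lemma~\ref{l:base}(i). From now on all sizes include
the dummy item. Thus \emph{every regular bin has a base of size at least
$4$}, every base has size at most $6$, and Lemma~\ref{l:opt} gives
\begin{equation}\label{eq:opt}
s(\calA)<12m+1,\qquad k(\calA)\leq m,\qquad v(\calA)\leq3m.
\end{equation}

\heading{The open bins.}
We call a bin $B\in\calO$ \emph{short} if $s(B)\leq12$, and define its
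\emph{deficit} as $d(B)=12-s(B)\geq0$.

\begin{lemma}\label{l:short}
\begin{compactenum}[\rm(i)]
\item Every bin in $\calO$ has size more than $9$, so all deficits are
less than $3$. If its base is empty, it has at least two stream items.
\item Every stream item below a short bin $B$ is larger than $6+d(B)$,
and so is big.
\item Among the short bins, only the highest can have an empty base.
Every bin below two short bins is reserved or regular.
\item At most two short bins have deficit more than $1$. If there are
three or more short bins, then all deficits are less than $2$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Let $B\in\calO$. Then $F$ is not bin $m$, so $F$ was free until it
received its first stream item $i$. By rule~(2), neither $i$ nor any
earlier stream item is huge. Since $i$ did not fit into $B$, at that
moment $B$ had size more than $9$ and held no huge item. Both claims
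follow.

(ii) This is a restatement of~(\ref{eq:ff}).

(iii) By (i) and (ii), a bin of $\calO$ that has an empty base and lies
below a short bin holds two big items, so it is not short. Hence the
lower of any two short bins has a non-empty base, and
Lemma~\ref{l:base}(i) applies.

(iv) Take any three short bins. Let $R$ be the lowest of them and $B$
either of the other two. By~(iii), $R$ has a non-empty base and is
therefore regular. Being open, $R$ has a stream item, so (ii) gives
$s(R)>4+6+d(B)$. This means $d(R)+d(B)<2$, which implies both claims.
\qed
\end{proof}

\heading{The capped bins.}
The value is needed only once, to show that the capped bins have
received their bases.

\begin{lemma}\label{l:tiny}
Some open bin contains a tiny item.
\end{lemma}
\begin{proof}
Suppose not. Then all items in open bins satisfy $s(i)\leq6v(i)$. So
$v(F)\geq4$, and every bin of $\calO$ that is not short has value at
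least $3$, as does every capped bin. If no bin is short, we get
$v(\calA)>3m$, contrary to~(\ref{eq:opt}).

Otherwise there is exactly one short bin $B$, by
Lemma~\ref{l:short}(iii), and $s(B)>9$ gives $v(B)\geq2$. All items in
$F$ are now big and thus satisfy $s(i)\leq4.5\,v(i)$. Hence $v(F)\geq5$,
and again $v(\calA)>3m$.
\qed
\end{proof}

\begin{lemma}\label{l:capped}
We have $s(\calH)\geq12h+(h\bmod4)$, and there are at least two short
bins.
\end{lemma}
\begin{proof}
Every unreserved bin in $\calH$ is regular. Indeed, if the item from
Lemma~\ref{l:tiny} belongs to a base, this follows from
Lemma~\ref{l:base}(i). If it is a stream item, it has skipped all these
bins, as they were never open. So each unreserved bin in $\calH$ has
size at least $4+9=13$, and each reserved one at least $9$. Summing, we
get $s(\calH)\geq13h-4\lfloor h/4\rfloor=12h+(h\bmod4)$.

The size of $F$ exceeds $12$ by more than $6$. With at most one short
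bin we would thus have $s(\calA)>12m+6-3$, contrary to~(\ref{eq:opt}).
\qed
\end{proof}

\heading{The weight.}
We finish by combining size and count. Call a bin of $\calO$
\emph{light} if it has size less than $13$ and no big item.

\begin{lemma}\label{l:light}
There are at most three light bins.
\end{lemma}
\begin{proof}
Let $B$ be a light bin other than the highest one. By~(\ref{eq:ff}), its
stream items have sizes in $(5,6]$. If $B$ is short, it is the highest
short bin, by Lemma~\ref{l:short}(ii). Otherwise $12<s(B)<13$, so $B$
has exactly two stream items and its base has size in $(0,3)$. Then $B$
is neither reserved nor regular, and by Lemma~\ref{l:base}(i) it is the
highest bin with a non-empty base. This leaves two possibilities
for~$B$.
\qed
\end{proof}

\begin{definition}
The \emph{weight} of a bin $B$ is $w(B)=s(B)-12$ if $B$ is light, and
$w(B)=s(B)+k(B)-13$ otherwise.
\end{definition}

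In other words, a light bin is credited with a big item that it does not
have. From (\ref{eq:opt}) and Lemma~\ref{l:light} we obtain
\begin{equation}\label{eq:four}
w(\calA)<(12m+1)+m+3-13m=4.
\end{equation}
Every bin $B\in\calO$ is light, or holds a big item, or has size at
least $13$. Therefore $w(B)\geq-d(B)$ if $B$ is short, and $w(B)\geq0$
otherwise. Let $u$ be the largest deficit, and put $x=\max\{u-1,0\}$.

\begin{lemma}\label{l:blocks}
If $F$ is reserved, then $w(\calO)\geq-4-2x$. Otherwise
$w(\calO)\geq-3-2x$.
\end{lemma}
\begin{proof}
Within this proof, raise the weight of each short bin $B$ with $d(B)>1$
by $d(B)-1$. By Lemma~\ref{l:short}(iv), the total increase is at most
$2x$. Now every short bin $B$ has weight at least $-\min\{d(B),1\}$.

A \emph{block} consists of a reserved bin $E\in\calO$ and the three bins
just above it, as far as they exist. Suppose that one of these three is
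short, and let $d$ be the largest deficit among them. By
Lemma~\ref{l:short}(i) and~(ii), $E$ holds two items larger than $6+d$,
so
\[
w(E)>2(6+d)+2-13=1+2d\geq3\min\{d,1\}.
\]
Such a block has nonnegative weight. A block of negative weight
therefore has $E$ as its only short bin, and its weight is at least
$-1$. By Lemma~\ref{l:short}(iii) there is at most one such block.

The bins of $\calO$ outside the blocks are the consecutive unreserved
bins just above $F$. There are at most three of them, and at most two if
$F$ is unreserved. Each has weight at least $-1$.
\qed
\end{proof}

By Lemma~\ref{l:capped}, $F$ lies below two short bins, so it is regular
or reserved by Lemma~\ref{l:short}(iii). It holds two stream items
larger than $6+u$; in particular $w(F)>18+2-13=7$. Since each capped bin
holds a big item, Lemma~\ref{l:capped} also gives
$w(\calH)\geq h\bmod4$.

\heading{Case 1:} $F$ is regular. Counting its base and two stream
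items, we get $w(F)>4+2(6+u)+2-13=5+2u$. Together with $w(F)>7$, this
yields $w(F)>7+2x$. By Lemma~\ref{l:blocks},
\[
w(\calA)=w(\calH)+w(F)+w(\calO)>0+(7+2x)-(3+2x)=4.
\]

\heading{Case 2:} $F$ is reserved, so $h\bmod4=3$. If there are only two
short bins, then $w(\calO)\geq-6$ by Lemma~\ref{l:short}(i). If there
are more, then $x<1$ by Lemma~\ref{l:short}(iv), and $w(\calO)\geq-6$ by
Lemma~\ref{l:blocks}. Hence
\[
w(\calA)=w(\calH)+w(F)+w(\calO)>3+7-6=4.
\]

Both cases contradict~(\ref{eq:four}). So the algorithm packs every
item, and Theorem~\ref{thm:main} is proved.
\qed

\section{Conclusions}

The factor $1.5$ is exact for our algorithm whenever $m\geq2$: on the
valid input $3,3,12$ it puts all three items into bin~$1$.

The proof uses the guarantee only through the bound $12$ on the size of
an item and the three inequalities of Lemma~\ref{l:opt}. It would be
interesting to know whether a layout fixed in advance, together with
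further inequalities of this kind, can simplify the algorithm
of~\cite{BLSSS} or give a factor below $1.5$ for every $m$.

\end{document}
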